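\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}

\title{A Short Proof of Two Characterizations of $S^1$-Flows in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Li, Luo, and Su (arXiv:2608.18725) proved that odd wheels are the only
bridgeless triangularly connected graphs without an $S^1$-flow, and that odd
crystals are the only graphs with a spanning triangle-tree and no $S^1$-flow.
Their proofs rest on two earlier structure theorems for nowhere-zero $3$-flows
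and on several reduction operations. We give one short proof of both results that
needs neither. A linear argument over $\Z_3$ shows that a graph in either class
has a nowhere-zero $3$-flow, is a crystal, or splits into one edge and two
subgraphs with nowhere-zero $3$-flows. In the last case the three pieces combine
into an $S^1$-flow, and crystals are settled by coloring their faces.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and may have parallel edges, but have no loops.
Fix an orientation of a graph $G$ and an abelian group $A$. The \emph{boundary}
$\partial\phi(v)$ of a function $\phi:E(G)\to A$ at a vertex $v$ is the sum of
$\phi$ over the edges leaving $v$ minus its sum over the edges entering $v$. If
$\partial\phi=0$, then $\phi$ is an \emph{$A$-flow}. Its \emph{support} is the set
of edges on which it is nonzero. A \emph{nowhere-zero $3$-flow} is a $\Z$-flow with
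values in $\{\pm1,\pm2\}$, and an \emph{$S^1$-flow} is a $\C$-flow whose values all
have modulus $1$. The existence of these flows does not depend on the orientation.

Thomassen~\cite{Thomassen} showed that a graph with a nowhere-zero $3$-flow has an
$S^1$-flow, and that the converse is false in general. Wang et al.~\cite{Wang} gave
conditions under which the converse does hold. Recently, Li, Li, Luo, and
Su~\cite{LLLS} determined which graphs have $S^1$-flows in two classes built from
triangles. We recall their terminology.

\begin{definition}
\begin{enumerate}[label=(\arabic*)]
\item A \emph{triangle-tree} is grown from a triangle by steps that each join a new
vertex to both ends of an edge. Its vertices of degree $2$ are its \emph{leaves}.
\item Triangles, and triangle-trees with just two leaves, are called
\emph{triangle-paths}. A connected graph is \emph{triangularly connected} if any two
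of its edges, equal or not, belong to some triangle-path in it.
\item If $\mathcal P$ is a triangle-path on four or more vertices with leaves $u$
and $v$, then $\mathcal P+uv$ is a \emph{crystal}. A crystal is \emph{odd} if all
its degrees are odd.
\end{enumerate}
\end{definition}

An \emph{odd wheel} consists of an odd cycle, the rim, and one more vertex joined to
the whole rim. The main theorem of~\cite{LLLS} is the following.

\begin{theorem}[{\cite[Theorem 1.7]{LLLS}}]\label{thm:main}
The following hold for every bridgeless graph $G$.
\begin{enumerate}[label=(\arabic*)]
\item A triangularly connected $G$ has an $S^1$-flow precisely when it is not an odd
wheel.
\item A $G$ with a spanning triangle-tree has an $S^1$-flow precisely when it is not
an odd crystal.
\end{enumerate}
\end{theorem}

To our knowledge, the proof in~\cite{LLLS} is the only earlier one. It treats the two
parts separately, starting from the recursive descriptions of the graphs without
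nowhere-zero $3$-flows due to Fan et al.~\cite{Fan} for (1) and to Li, Li, and
Wang~\cite{LLW} for (2). It then follows $S^1$-flows through the $2$-sums and
bull-growths that occur in those descriptions. We use neither the descriptions nor
the operations, and we obtain both parts from a single statement.

\begin{definition}
Two edges of a graph are \emph{linked} if they are equivalent under the equivalence
relation generated by lying in a common triangle. A graph is \emph{triangle-linked}
if it has an edge, has no isolated vertex, and any two of its edges are linked.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $G$ has at least three vertices and a spanning triangle-linked
subgraph. Then $G$ has an $S^1$-flow if and only if it is not an odd crystal.
\end{theorem}

For nowhere-zero $3$-flows, a similar common extension of the two classes was
considered in~\cite[Section 5]{LLW}. The only flow theory that we quote consists of
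two textbook facts that go back to Tutte~\cite{Tutte49,Tutte54};
see~\cite[Chapter 6]{Diestel}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} A graph has a nowhere-zero $3$-flow if and only if it has a
$\Z_3$-flow that vanishes on no edge.
\item\label{T2} The $A$-flows of a connected plane graph are exactly the functions
$e\mapsto z(\text{face left of }e)-z(\text{face right of }e)$, where $z$ maps the
faces to $A$.
\end{enumerate}

The new ingredient is the decomposition in Section~\ref{sec:decomposition}. The
other ingredients come from~\cite{LLLS,LLW,Seymour}; we credit them where they occur
and prove them in full. Section~\ref{sec:spindle} builds $S^1$-flows from $3$-flows,
Section~\ref{sec:crystals} deals with crystals, and Section~\ref{sec:proofs} deduces
the two theorems. Section~\ref{sec:remarks} contains two remarks.

\section{$S^1$-flows and $3$-flows}\label{sec:spindle}

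\begin{definition}
A \emph{spindle} of $G$ is a decomposition of $G$ into an edge $e$ and two subgraphs
$G_1,G_2$, all three edge-disjoint, such that each $G_k$ has a nowhere-zero $3$-flow
and contains a path between the ends of $e$.
\end{definition}

The subgraphs $G_1$ and $G_2$ may share any number of vertices. The name refers to
the Moser spindle~\cite{Moser}, which is also based on a triangle with sides
$\sqrt3,\sqrt3,1$. The first case of the next lemma is Thomassen's
result~\cite{Thomassen}. The second is the construction that
\cite[Lemma 3.8 and Theorem 3.5(iv)]{LLLS} applies to $2$-sums, condensed here by
using complex numbers.

\begin{lemma}\label{lem:spindle}
If $G$ has a nowhere-zero $3$-flow or a spindle, then $G$ has an $S^1$-flow.
\end{lemma}

\begin{proof}
Suppose that $x$ is a function on the edges with values in $\{\pm1,\pm2\}$, and that
$y$ is $\pm1$ where $x$ is odd and $0$ where $x$ is even. Then
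\[
\zeta=\tfrac12\bigl(x+\sqrt{-3}\,y\bigr)
\]
has modulus $1$ on every edge. If $x$ is a nowhere-zero $3$-flow, the edges where $x$
is odd decompose into cycles. Let $y$ send one unit around each of them. Then $\zeta$
is an $S^1$-flow.

Now let $e,G_1,G_2$ be a spindle, with $e$ directed from $p$ to $q$. Orient $G_k$ so
that it has a flow with values in $\{1,2\}$. Every edge of $G_k$ then lies on a
directed cycle, so $G_k$ has a directed path from $q$ to $p$. Subtracting $3$ along
this path gives a function $x$ with values in $\{\pm1,\pm2\}$ whose boundary is $3$ at
$p$, $-3$ at $q$, and $0$ elsewhere. The edges where $x$ is odd therefore decompose
into a path from $p$ to $q$ and cycles. Let $y$ send one unit along each of these.
The resulting function $\zeta_k$ on $G_k$ has boundary $0$ outside $\{p,q\}$, and
$\partial\zeta_k(p)=(3+\sqrt{-3})/2$ has modulus $\sqrt3$.

There is a triangle with sides $\sqrt3,\sqrt3,1$. So, after multiplying $\zeta_2$ by a
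suitable number of modulus $1$, the number $c=\partial\zeta_1(p)+\partial\zeta_2(p)$
has modulus $1$. Use $\zeta_k$ on $G_k$ and $-c$ on $e$. The boundary vanishes at all
vertices other than $q$, and hence also at $q$.
\end{proof}

\section{Decomposing graphs without nowhere-zero $3$-flows}\label{sec:decomposition}

In this section all flows take values in $\Z_3$, and we use \ref{T1} freely. If $H$ is
triangle-linked, then by definition
\begin{equation}\label{eq:cross}
\text{for $\varnothing\ne X\subsetneq E(H)$, some triangle of $H$ has edges both in and
outside $X$.}
\end{equation}
Our first lemma is the greedy step in Seymour's proof of the $6$-flow
theorem~\cite{Seymour}.

\begin{lemma}\label{lem:greedy}
Let $H$ be a triangle-linked subgraph of $G$, let $\varnothing\ne X\subseteq E(H)$, and
let $\phi$ be a flow of $G$. By changing $\phi$ only on $E(H)$, one can obtain a flow
that is nonzero on every edge of $E(H)\setminus X$.
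\end{lemma}

\begin{proof}
Use downward induction on $|X|$, the case $X=E(H)$ being trivial. Take a triangle $t$
as in \eqref{eq:cross}. By induction, we may assume that $\phi$ is nonzero on
$E(H)\setminus(X\cup E(t))$. Now send some $a\in\Z_3$ around $t$. Each of the at most
two edges of $E(t)\setminus X$ becomes zero for just one $a$, so some $a$ works.
\end{proof}

\begin{theorem}\label{thm:decomposition}
Suppose that $G$ has $n\ge3$ vertices and a spanning triangle-linked subgraph $H$. If
$G$ has no nowhere-zero $3$-flow, then $G$ is a crystal or has a spindle.
\end{theorem}

\begin{proof}
Fix an edge $e_0=v_1v_2$ of $H$. We order the other vertices as follows. Suppose that
$v_1,\dots,v_{i-1}$ have been chosen, where $3\le i\le n$. Let $H_{i-1}$ be the
triangle-linked graph formed by the edges linked to $e_0$ in $G[v_1,\dots,v_{i-1}]$.
Since $H$ is spanning, \eqref{eq:cross} gives a triangle of $H$ that has an edge $e_i$
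in $H_{i-1}$ but is not contained in $H_{i-1}$. By the definition of $H_{i-1}$, its
third vertex has not been chosen yet. Call this vertex $v_i$, let $P_i$ consist of the
two edges of the triangle at $v_i$, and direct both away from $v_i$. Note that
$H_{i-1}$ contains $e_0,P_3,\dots,P_{i-1}$. Put
\[
F=E(G)\setminus\bigl(\{e_0\}\cup P_3\cup\dots\cup P_n\bigr),
\]
and direct $e_0$ and the edges of $F$ arbitrarily.

Call a flow \emph{balanced} if, for each $i$, it has the same value on the two edges of
$P_i$. For each $f\in F$ there is a balanced flow $\phi_f$ that is $1$ on $f$ and $0$
on the rest of $F$. Indeed, since $2$ is invertible in $\Z_3$, for $i=n,\dots,3$ in turn
we can choose the common value on $P_i$ so that the boundary at $v_i$ is zero. We then
choose the value on $e_0$ so that the boundary at $v_2$ is zero, and the boundary at
$v_1$ vanishes automatically. Let $S_f$ be the support of $\phi_f$.

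\medskip\noindent
\textbf{Claim 1.} \emph{A balanced flow that is nonzero on every edge of $F$ has support
$E(G)\setminus\{e_0\}$.}

\smallskip
Suppose that the flow vanishes on some $P_i$, and take $i$ largest. All its zeros then
lie in $E(H_{i-1})\cup P_i$. By Lemma~\ref{lem:greedy}, applied to $H_{i-1}$ with
$X=\{e_i\}$, there is a flow that vanishes on $P_i$, possibly on $e_i$, and nowhere
else. Send $1$ or $-1$ around the triangle $P_i\cup\{e_i\}$, choosing the sign so that
$e_i$ ends up nonzero. The result vanishes nowhere, a contradiction. So the original
flow is nonzero on every $P_i$, and therefore it must vanish on $e_0$.

\medskip\noindent
\textbf{Claim 2.} \emph{The sets $S_f$, $f\in F$, partition $E(G)\setminus\{e_0\}$.}

\smallskip
Claim~1 applies to $\sum_{f\in F}\pm\phi_f$ for every choice of signs. On $e_0$ this sum
is always zero, so each term is zero there. On any other edge the sum is never zero, so
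at least one term is nonzero. There cannot be two nonzero terms, because $\pm1\pm1$
takes all three values in $\Z_3$. This proves Claim~2.

\medskip
In particular, $F\ne\varnothing$. Each $S_f$ consists of $f$ and some of the pairs
$P_i$. It contains at least one pair, since a single edge does not support a flow.
Moreover,
\begin{equation}\label{eq:last}
\text{if $k$ is the largest index with $P_k\subseteq S_f$, then $f$ is incident with
$v_k$,}
\end{equation}
because $P_k$ contributes a nonzero amount to $\partial\phi_f(v_k)$, and no earlier pair
meets $v_k$.

\medskip\noindent
\textbf{Case 1: $F=\{f\}$.}
Here $S_f=E(G)\setminus\{e_0\}$, so $f$ is incident with $v_n$ by \eqref{eq:last}. Hence
no $e_i$ equals $f$, and $G-f$ is a triangle-tree. No vertex of $G$ has degree $2$.
Indeed, if $v_i$ did, then $\partial\phi_f(v_i)$ would be twice the nonzero value on
$P_i$ when $i\ge3$, and a single nonzero term when $i\le2$. So every leaf of $G-f$ is an
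end of $f$. A triangle-tree has at least two leaves, and a triangle has three. Thus
$G-f$ is a triangle-path on at least four vertices whose leaves are joined by $f$, and
$G$ is a crystal.

\medskip\noindent
\textbf{Case 2: $|F|\ge2$.}
By Claim~2, some $S_g$ is disjoint from $P_3$. Let $j\ge4$ be the least index with
$P_j\subseteq S_g$, and put $K=E(G)\setminus S_g$. By \eqref{eq:last}, every edge of
$S_g$ has an end $v_i$ with $i\ge j$. Hence $E(H_{j-1})\subseteq K$.

The flow $\sum_{f\ne g}\phi_f$ has support $K\setminus\{e_0\}$. Applying
Lemma~\ref{lem:greedy} to it, with $H_{j-1}$ and $X=\{e_j\}$, gives a flow $\psi$ whose
support is $K$ or $K\setminus\{e_j\}$. The support is not $K$, since $\psi+\phi_g$ would
then vanish nowhere. So $S_g$ and $K\setminus\{e_j\}$ both form subgraphs with
nowhere-zero $3$-flows. The first contains the path $P_j$ between the ends of $e_j$. The
second also contains a path between them: $H_{j-1}$ is triangle-linked and has more than
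one edge, so $e_j$ lies in one of its triangles. These two subgraphs and $e_j$ form a
spindle.
\end{proof}

\section{$S^1$-flows in crystals}\label{sec:crystals}

Let $\omega=e^{2\pi\mathrm{i}/3}$, and let $\Lambda=\Z+\Z\omega$ be the triangular lattice.
Give $a+b\omega$ the \emph{color} $a+b\in\Z_3$. The unit vectors of $\Lambda$ are
$\pm1,\pm\omega,\pm(1+\omega)$, so lattice points at distance $1$ have different colors.
The following observation is a form of \cite[Lemma 5.3]{LLLS}.

\begin{observation}\label{obs:lattice}
A point at distance $1$ from two distinct points of $\Lambda$ lies in $\Lambda$.
\end{observation}

\begin{proof}
The two lattice points are at distance at most $2$, hence at distance $1$, $\sqrt3$ or
$2$. Up to a symmetry of $\Lambda$, one of them is $0$ and the other is $1$, $1-\omega$ or
$2$. The unit circles about them meet in $\{1+\omega,-\omega\}$, $\{1,-\omega\}$ or
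$\{1\}$, respectively.
\end{proof}

Part (1) of the next lemma was first proved in~\cite{LLW}, and part (2) in~\cite{LLLS}.
Both become short when they are read in the planar dual.

\begin{lemma}\label{lem:crystal}
\begin{enumerate}[label=(\arabic*)]
\item A crystal that is not odd has a nowhere-zero $3$-flow.
\item An odd crystal has no $S^1$-flow.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P+uv$ be a crystal. In any triangle-tree, the triangles and the edges
shared by two or more triangles form a tree under incidence. For $\mathcal P$, the ends of
this tree are the triangles at $u$ and at $v$, so it is a path. Thus $\mathcal P$ is a
triangulated polygon with triangles $t_1,\dots,t_m$, where $m\ge2$, $u\in t_1$, $v\in t_m$,
and $t_i$ shares an edge with $t_{i+1}$. Drawing $uv$ outside the polygon creates two more
faces $L$ and $R$, which border each other along $uv$. The triangles $t_1$ and $t_m$
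border both $L$ and $R$, and every other triangle borders exactly one of them. A
\emph{run} is a maximal block of consecutive triangles among $t_2,\dots,t_{m-1}$ that
border the same one of $L,R$.

A vertex other than $u,v$ lies on exactly one of $L,R$, say $L$. The faces around it are
$L,t_i,t_{i+1},\dots,t_j$, where $i<j$ and $t_i,t_j$ are successive among the triangles
bordering $L$. Every such pair arises in this way, and the triangles strictly between
$t_i$ and $t_j$, if any, form a run. So each run of length $r$ accounts for a vertex of
degree $r+3$, and all other vertices have degree $3$. Therefore the crystal is odd if and
only if all runs have even length.

\medskip\noindent
(1) Let $t_{i+1},\dots,t_{j-1}$ be a run of odd length, bordering $R$ say. Give $L$ the
color $0$ and $R$ the color $1$ in $\Z_3$. Color $t_1,\dots,t_i$, and then
$t_m,t_{m-1},\dots,t_j$, greedily in this order; each borders at most two colored faces
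when it is reached. As $t_i$ and $t_j$ border $L$, neither has color $0$. Coloring the run
$0,2,0,\dots,2,0$ thus completes a proper coloring of the faces. Now apply \ref{T2} and
\ref{T1}.

\medskip\noindent
(2) Suppose that an odd crystal has an $S^1$-flow. By \ref{T2}, there is a map $z$ from the
faces to $\C$ that sends bordering faces to points at distance $1$. After an isometry,
$z(L)=0$ and $z(R)=1$. By Observation~\ref{obs:lattice}, $z(t_1)$ and $z(t_m)$ lie in
$\Lambda$, and so both have color $2$.

All runs have even length. Hence $m$ is even and, for each odd $i\le m-3$, the triangles
$t_{i+1}$ and $t_{i+2}$ border a common face $S\in\{L,R\}$. Suppose that $z(t_i)$ is a
lattice point of color $2$. Then $z(t_i)\ne z(S)$, so Observation~\ref{obs:lattice} gives
first $z(t_{i+1})\in\Lambda$ and then $z(t_{i+2})\in\Lambda$. The points $z(S)$ and
$z(t_{i+1})$ have different colors, neither equal to $2$, so $z(t_{i+2})$ has color $2$. By
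induction, $z(t_{m-1})$ is a lattice point of color $2$. But it is at distance $1$ from
$z(t_m)$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:main}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:general}]
Odd crystals have no $S^1$-flow by Lemma~\ref{lem:crystal}(2). If $G$ is not an odd crystal,
then Theorem~\ref{thm:decomposition} and Lemma~\ref{lem:crystal}(1) show that $G$ has a
nowhere-zero $3$-flow or a spindle. Lemma~\ref{lem:spindle} then gives an $S^1$-flow.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Triangle-trees are triangle-linked, so (2) is a special case of Theorem~\ref{thm:general}.

For (1), a bridgeless graph on at most two vertices is edgeless or consists of $k\ge2$
parallel edges, and in the latter case the $k$th roots of unity give an $S^1$-flow. A
triangularly connected graph on at least three vertices has a triangle-linked underlying
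simple graph, so Theorem~\ref{thm:general} applies to it. It remains to check that the
triangularly connected odd crystals are the odd wheels.

Deleting a rim edge from an odd wheel leaves a triangle-path whose leaves are the ends of
that edge, so an odd wheel is an odd crystal. Conversely, if an odd crystal
$\mathcal P+uv$ is triangularly connected, then $uv$ lies in a triangle $uvw$. In the
notation of Section~\ref{sec:crystals}, $w$ belongs to both $t_1$ and $t_m$. The triangles
containing $w$ are consecutive, so $w$ belongs to all of them. The crystal is therefore a
wheel with center $w$, and its rim is odd because $w$ has odd degree.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The flows constructed above are very restricted. Apart from the value on one edge, all their
values lie on two regular hexagons inscribed in the unit circle, one for each subgraph of
the spindle.

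The paper~\cite{LLLS} also proves, independently of Theorem~\ref{thm:main}, that a graph of
maximum degree at most $4$ with an $S^1$-flow has a nowhere-zero $3$-flow. Its argument is
already short, and it can be phrased in our notation as follows. At most four unit vectors
with sum zero form antipodal pairs or the vertices of an equilateral triangle. Hence, for
each inscribed regular hexagon, the edges whose values lie on it carry a flow by themselves.
Rotate each hexagon onto the unit vectors of $\Lambda$ and replace every value by its color.
This gives a $\Z_3$-flow that vanishes nowhere, and \ref{T1} applies.

\begin{thebibliography}{99}

\bibitem{Diestel}
R.~Diestel,
\emph{Graph Theory}, 5th ed.,
Springer, Berlin, 2017.

\bibitem{Fan}
G.~Fan, H.-J.~Lai, R.~Xu, C.-Q.~Zhang, and C.~Zhou,
\emph{Nowhere-zero $3$-flows in triangularly connected graphs},
J. Combin. Theory Ser. B \textbf{98} (2008), 1325--1336.

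\bibitem{LLLS}
C.~Li, J.~Li, R.~Luo, and B.~Su,
\emph{Reduction operations and characterizations of $S^1$-flows in graphs},
arXiv preprint arXiv:2608.18725, 2026.

\bibitem{LLW}
J.~Li, X.~Li, and M.~Wang,
\emph{Spanning triangle-trees and flows of graphs},
Graphs Combin. \textbf{36} (2020), 1797--1814; arXiv:1910.05058.

\bibitem{Moser}
L.~Moser and W.~Moser,
\emph{Solution to Problem 10},
Canad. Math. Bull. \textbf{4} (1961), 187--189.

\bibitem{Seymour}
P.~D.~Seymour,
\emph{Nowhere-zero $6$-flows},
J. Combin. Theory Ser. B \textbf{30} (1981), 130--135.

\bibitem{Thomassen}
C.~Thomassen,
\emph{Group flow, complex flow, unit vector flow, and the $(2+\epsilon)$-flow conjecture},
J. Combin. Theory Ser. B \textbf{108} (2014), 81--91.

\bibitem{Tutte49}
W.~T.~Tutte,
\emph{On the imbedding of linear graphs in surfaces},
Proc. London Math. Soc. \textbf{51} (1949), 474--483.

\bibitem{Tutte54}
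W.~T.~Tutte,
\emph{A contribution to the theory of chromatic polynomials},
Canad. J. Math. \textbf{6} (1954), 80--91.

\bibitem{Wang}
Y.~Wang, J.~Cheng, R.~Luo, and C.-Q.~Zhang,
\emph{Vector flows and integer flows},
SIAM J. Discrete Math. \textbf{29} (2015), 2166--2178.

\end{thebibliography}
\end{document}
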